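# Penetration Depth and Flux-Tube Tension at the Superconducting Phase Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the three-dimensional superconducting transition in its dual formulation, a lattice $|\psi|^4$ theory of flux tubes to which the magnetic field is confined. We prove that the penetration depth $\lambda$ and the tension $\sigma$ of a tube obey $\lambda=1/(2\sigma)$ at every temperature below $T_c$. We also prove that $\lambda\sqrt{T_c-T}$ tends to infinity outside a set of temperatures of logarithmic density zero. A power law for either quantity therefore holds for both, with a common exponent strictly larger than $1/2$. No scaling hypothesis or perturbation theory is used.

---

Kiometzis, Kleinert, and Schakel [1] analyzed the superconducting transition by means of a dual theory, in which a complex field $\psi$ describes the gas of Abrikosov flux loops [2]. They argued that its infrared stable fixed point is that of a pure $|\psi|^4$ theory, and drew two conclusions. The tension of a flux tube should vanish as $(T_c-T)^\nu$ with the superfluid exponent, while the penetration depth should keep the mean-field form $\lambda\sim(T_c-T)^{-1/2}$.

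The first conclusion is generally accepted, and numerical work gives $\nu\approx0.6717$ [3]. The second was disputed by Herbut and Tešanović, whose renormalization group arguments assign the exponent $\nu$ to $\lambda$ as well [4]. Simulations support them [5]. Neuhaus, Rajantie, and Rummukainen [6] measured a photon mass of three to four times the tension. They inferred that the photon decays into two flux tubes, so that the true decay rate should be $2\sigma$.

Much less has been proved. To our knowledge, the best rigorous result for a two-component field in three dimensions is $\sigma\le\mathrm{const}\,(T_c-T)^{1/2}$ [7], which allows mean-field behavior. Lammers [8] proved the factor of two between the masses of the planar XY model and its dual height function. Non-Gaussian critical behavior in three dimensions has very recently been obtained for the Ising model (see [9] and references therein), but we know of no such result with U(1) symmetry. In this Letter we prove the factor of two in three dimensions, and we prove that the mean-field law fails.

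The dual theory on the cubic lattice is defined by

$$H=-\sum_{\langle xy\rangle}\mathrm{Re}\,\psi_x^*\psi_y+\sum_x\left(a\,\varepsilon_x+u\,\varepsilon_x^2\right),\qquad \varepsilon_x=\tfrac12|\psi_x|^2, \tag{1}$$

with arbitrary $u>0$. To exhibit the magnetic field, expand each link factor in a Fourier series and integrate over the phases of $\psi$. This leaves an integer $B_{xy}$ on each link, with vanishing divergence and Bessel weight $I_{B_{xy}}(|\psi_x||\psi_y|)$. It counts the flux quanta through the plaquette dual to the link. For two distinct links,

$$\langle B_{xy}B_{x'y'}\rangle=-\langle j_{xy}\,j_{x'y'}\rangle,\qquad j_{xy}=\mathrm{Im}\,\psi_x^*\psi_y . \tag{2}$$

Thus (1) describes a superconductor whose bare penetration depth is below the lattice spacing. It is a variant of the "frozen" superconductor of Refs. [2,6], and it is the lattice form of the theory to which Ref. [1] reduces the transition.

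Write $\psi=\phi+i\tilde\phi$, $G(x,y)=\langle\phi_x\phi_y\rangle$, $G(x)=G(0,x)$, and $\chi=\sum_xG(x)$. The function $G$ is the weight of an open flux tube. There is a critical value $a_c$ such that $G$ decays exponentially for $a>a_c$, and $\chi\to\infty$ as $a\downarrow a_c$ [7]. The superconducting phase is $t=a-a_c>0$, with $t$ playing the role of $T_c-T$. Let $b$ be the link from $0$ to $e_1$. The tension, in units of $k_BT$, and the penetration depth are

$$\sigma=-\lim_{n\to\infty}\frac{\ln G(ne_3)}{n},\qquad \frac1\lambda=-\lim_{n\to\infty}\frac{\ln|\langle B_b\,B_{b+ne_3}\rangle|}{n}. \tag{3}$$

Our first result is that the second limit exists and that

$$\lambda=\frac1{2\sigma}\qquad\text{for all }t>0. \tag{4}$$

Our second result is that, for every finite $A$,

$$\int_{\{0<t<1/2\,:\ \lambda(t)\sqrt t\,\le A\}}\frac{dt}{t\ln(1/t)}<\infty . \tag{5}$$

The same integral over all small $t$ diverges. Hence (5) excludes $\lambda\sim t^{-1/2}$, whatever the amplitude.

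We use two groups of known results. The first holds in any finite box, even with site-dependent $a_x$. Put

$$P(xy|zw)=\langle\phi_x\phi_y\tilde\phi_z\tilde\phi_w\rangle,\qquad V(xy|zw)=G(x,y)G(z,w)-P(xy|zw).$$

By O(2) symmetry, $\langle\phi_x\phi_y\phi_z\phi_w\rangle$ is the sum of $P$ over the three pairings. With a semicolon denoting covariance, the Ginibre inequalities for two components [10] give

$$0\le P(xy|zw)\le G(x,y)G(z,w), \tag{6}$$

$$\tfrac12\langle\mathrm{Re}\,\psi_x^*\psi_y\,;\mathrm{Re}\,\psi_z^*\psi_w\rangle=P(xz|yw)+P(xw|yz)-2V(xy|zw)\ge0. \tag{7}$$

In particular,

$$-\frac{\partial G(x,y)}{\partial a_z}=P(xz|yz)-V(xy|zz)\ge0,\qquad 0\le\langle\varepsilon_x;\varepsilon_z\rangle\le G(x,z)^2. \tag{8}$$

So $G$ and $\langle\varepsilon_x\rangle=G(x,x)$ decrease when any $a_z$ is raised.

The second group concerns the infinite-volume state at $t>0$ [7]. It has the symmetries of the lattice and finite moments, and it is reflection positive in planes through sites and through midpoints of links. With $|x|$ the maximum norm, the infrared bound and the spectral representation give

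$$G(x)\le C\min\left(\frac1{1+|x|},\,e^{-\sigma|x|}\right),\qquad \chi\le\frac14+\frac1{\sigma^2},\qquad \sum_{|x|>n}G(x)\le6\chi e^{-\sigma n}, \tag{9}$$

with $C$ independent of $t$. Since (6) and (8) imply $-d\chi/dt\le\chi^2$, one has $\chi\ge1/t$. This yields the known bound on $\sigma$ quoted above.

We begin with the proof of (4). The current correlation is

$$\langle j_{xy}\,j_{x'y'}\rangle=2P(xx'|yy')-2P(xy'|yx'). \tag{10}$$

By (6) and (9), every component decays at least at the rate $2\sigma$. It remains to show that the two terms do not cancel to exponential accuracy.

To this end we fold the lattice along the plane $x_1=1/2$, combining the reflection method of Messager and Miracle-Solé with a change of variables of the type used by Ellis and Monroe [11]. We work in a box symmetric about the plane and then let it grow. For $x_1\ge1$, let $\bar x$ be the mirror image of $x$, and set

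$$\alpha_x=\frac{\phi_x+\phi_{\bar x}}{\sqrt2},\quad \beta_x=\frac{\phi_{\bar x}-\phi_x}{\sqrt2},\quad \gamma_x=\frac{\tilde\phi_x+\tilde\phi_{\bar x}}{\sqrt2},\quad \delta_x=\frac{\tilde\phi_x-\tilde\phi_{\bar x}}{\sqrt2}.$$

With $\rho=\alpha^2+\beta^2+\gamma^2+\delta^2$, one finds $\varepsilon_x+\varepsilon_{\bar x}=\rho/2$ and

$$j_{\bar xx}=\alpha\delta+\beta\gamma,\qquad \varepsilon_x^2+\varepsilon_{\bar x}^2=\tfrac18\rho^2+\tfrac12(\alpha^2\beta^2+\gamma^2\delta^2)-\alpha\beta\gamma\delta. \tag{11}$$

A link crossing the plane contributes $-\frac12(\alpha^2-\beta^2+\gamma^2-\delta^2)$ to $H$. The other links couple each of the four fields ferromagnetically to itself. Once the absolute values of the fields are fixed, their signs therefore form an Ising ferromagnet with two-spin and four-spin couplings. By the first Griffiths inequality, every monomial in the four fields has a nonnegative conditional mean.

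Let $F$ be a polynomial in these fields with nonnegative coefficients. Integration by parts gives $\langle F\,\partial H/\partial\alpha_x\rangle=\langle\partial F/\partial\alpha_x\rangle\ge0$, where

$$\frac{\partial H}{\partial\alpha_x}=\alpha_x\left(a-\mathbf 1_{x_1=1}+\tfrac12u\rho_x+u\beta_x^2\right)-u\beta_x\gamma_x\delta_x-\sum_{y}\alpha_y .$$

The sum runs over the neighbors of $x$ in the half-space. Dropping terms of known sign, we obtain for each such neighbor

$$\langle\alpha_yF\rangle\le C\langle\alpha_x(1+\rho_x)F\rangle. \tag{12}$$

The same argument applies to $\beta$, $\gamma$, and $\delta$. A field can thus be moved by one step at the price of a factor $C(1+\rho)$.

Let $J_L(n)=\mathrm{Im}\,\psi_{\bar x}^*\psi_x$ at $x=(L,0,n)$, and put $\Gamma_L(n)=\langle J_L(0)J_L(n)\rangle$. This operator creates two antiparallel flux tubes a distance $2L-1$ apart. For $n\ge1$ the magnetic correlation in (3) equals $-\Gamma_1(n)$. Using (11) and (12), we move all fields to the layer $x_1=1$ and find

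$$\Gamma_L(n)\le C_L\langle J_1(0)J_1(n)\,\Pi\rangle,$$

where $\Pi$ is a product of $4(L-1)$ factors $1+\rho$. Given the absolute values, $\Pi$ is fixed and $J_1(0)J_1(n)$ has a nonnegative mean. Hölder's inequality then gives, for every $p>1$ and uniformly in $n$,

$$\Gamma_L(n)\le C_L\,\Gamma_1(n)^{1-1/p}\langle J_1(0)J_1(n)\Pi^p\rangle^{1/p}\le C_{L,p}\,\Gamma_1(n)^{1-1/p}. \tag{13}$$

By reflection positivity in the 3-direction, $\Gamma_L(n)$ is a positive superposition of decaying exponentials. Jensen's inequality gives $\Gamma_L(n)/\Gamma_L(0)\ge[\Gamma_L(m)/\Gamma_L(0)]^{n/m}$ for $n\ge m$. Combining this with (13) and letting $p\to\infty$, we get

$$\limsup_{n\to\infty}\left[-\frac1n\ln\Gamma_1(n)\right]\le-\frac1m\ln\frac{\Gamma_L(m)}{\Gamma_L(0)} .$$

By (6), (7), and (10), $\Gamma_L(m)\to2G(me_3)^2$ as $L\to\infty$, for each $m\ge0$. Taking $L\to\infty$ and then $m\to\infty$ turns the right side into $2\sigma$. This proves (4).

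For the proof of (5) we need the random-walk representation of an open flux tube [12]. Let $\omega$ be a nearest-neighbor path from $x$ to $y$ in continuous time, and let $\ell_z$ be the total time it spends at $z$. Let $d\omega$ denote summation over the sequences of steps and Lebesgue integration over the waiting times. With

$$d\mu^a_{xy}=d\omega\;e^{-\sum_z(a_z\ell_z+u\ell_z^2)}\left\langle e^{-2u\sum_z\ell_z\varepsilon_z}\right\rangle_a,$$

the representation reads

$$\langle\phi_x\phi_y\,F(\tilde\phi)\rangle_a=\int d\mu^a_{xy}\,\langle F\rangle_{a+2u\ell}. \tag{14}$$

The tube thus raises $a$ wherever it goes. For $t>0$ this formula survives the infinite-volume limit, because paths leaving a large box have exponentially small weight.

Three consequences will be used. First, if a path is cut at an integrated time into pieces $\omega'$ and $\omega''$, its weight factorizes as $d\mu^a(\omega')\,d\mu^{a+2u\ell'}(\omega'')$, in either order. By (8), summing over the second piece costs at most a factor $G$. For $\mu=\sum_{x,y}\mu^a_{xy}$ at uniform $a$, this cutting rule and (8) give

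$$-\frac{d\chi}{dt}\le\sum_{x,y}P(xz|yz)=\int\ell_z\,d\mu\le\chi^2,\qquad \int\ell_z\ell_{z'}\,d\mu\le2\chi^2G(z,z'). \tag{15}$$

Second, the logarithmic derivative with respect to $a_z$ of the expectation in $d\mu^a_{xy}$ is $\langle\varepsilon_z\rangle_a-\langle\varepsilon_z\rangle_{a+2u\ell}\ge0$. For any $w_z\ge0$ it follows that

$$e^{-\sum_zw_z\ell_z}\,d\mu^a_{xy}\le d\mu^{a+w}_{xy}. \tag{16}$$

Now insert $1=e^{-\sum w_z\ell_z}+\int d\tau\,w_{\omega(\tau)}\exp\left(-\int_0^\tau w_{\omega(\tau')}d\tau'\right)$ into $G_a=\int d\mu^a_{xy}$ and cut at $\tau$. The result is

$$G_a(x,y)\le G_{a+w}(x,y)+\sum_zG_{a+w}(x,z)\,w_z\,G_a(z,y). \tag{17}$$

Third, let $D(w)=\langle\varepsilon_0\rangle_a-\langle\varepsilon_0\rangle_{a+w}$ be the depletion of the loop gas at the origin. It is nonnegative and increasing in $w\ge0$. Equations (14), (8), and (6) give the sum rule

$$\int D(2u\ell)\,d\mu=\sum_{x,y}V(xy|00)\le\chi^2. \tag{18}$$

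We now come to the central observation. Equation (18) limits how much of the loop gas a tube can displace. If the mean-field law held, tubes passing the origin at a distance of order $2^k$ would contribute at least a constant times $\chi^2/k$ to its left side. The harmonic series diverges, so this is impossible.

To make this precise we need a bound on the fluctuations of $\varepsilon$. For $w\ge0$ of finite support, put

$$Y=-\sum_zw_z(\varepsilon_z-\langle\varepsilon_z\rangle),\qquad Q(w)=\sum_{z,z'}w_zw_{z'}G(z,z')^2 .$$

Then

$$\langle e^{sY}\rangle\le e^{2s^2Q}\qquad\text{for all } s\ge-\frac1{2\sqrt Q}. \tag{19}$$

It suffices to prove this in a finite box. Let $q(s)$ be the Hilbert-Schmidt norm of the matrix $\sqrt{w_z}\,G_{a+sw}(z,z')\sqrt{w_{z'}}$. By (8), the second derivative of $\ln\langle e^{sY}\rangle$ is at most $q(s)^2$, and $q(s)\le\sqrt Q$ for $s\ge0$. For $s<0$, Eq. (17) gives $q(s)\le\sqrt Q+|s|\sqrt Q\,q(s)$. Hence $q(s)\le2\sqrt Q$ in the stated range, and two integrations give (19).

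Fix $A\ge1$, and call a positive integer $k$ *classical* if $\sigma\ge2^{-k}/A$ at $t=4^{-k}$. Since $\sigma$ increases with $t$, Eq. (4) reduces (5) to the statement that, for every $A$,

$$\sum_{k\ \mathrm{classical}}\frac1k<\infty. \tag{20}$$

We may assume that there are infinitely many classical $k$. For such a $k$, write $r=2^k$ and $\kappa=r^{-2}$, and let $G_\kappa$ be the correlation function at $t=\kappa$. By (9),

$$\sum_xG_\kappa(x)\le2A^2r^2,\qquad\sum_{|x|>Mr}G_\kappa(x)\le12A^2r^2e^{-M/A}. \tag{21}$$

Thus $1/\chi$ rises from zero at $t=0$ to at least $\kappa/(2A^2)$ at $t=\kappa$. By the mean value theorem and (15), there are arbitrarily small $t$ at which

$$\int\ell_z\,d\mu\ge\frac{\chi^2}{2A^2}. \tag{22}$$

Take any finite collection of classical $k$, all above a threshold depending on $A$ and $u$. From here on we work at a single $t$ satisfying (22), chosen sufficiently small for this collection. The positive constants $c$ and $C$ depend only on $A$ and $u$. We write $\Lambda(z,R)$ for the cube $|x-z|\le R$.

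The first step is to show that a tube lingers on the scale $r$. Put $N=512A^4$. We claim that there is an integer $M$, depending only on $A$, such that

$$\int\ell_z\,\mathbf 1\{\omega\text{ spends a time}\ge Nr^2\text{ in }\Lambda(z,Mr)\}\,d\mu\ge\frac{\chi^2}{4A^2}. \tag{23}$$

Consider a path that is at $z$ at time $\tau$ and violates the condition. During the interval $[\tau,\tau+2Nr^2]$ it either ends or spends a time at least $Nr^2$ outside the cube. In the first case we cut it at $\tau$. In the second we also cut it at a time when it is outside, and divide by $Nr^2$. The piece starting at $\tau$ lasts at most $2N/\kappa$, so (16) bounds its weight by $e^{2N}G_\kappa$. Each remaining piece contributes at most $\chi$. By (21), these paths contribute to (22) at most

$$e^{2N}\left(2A^2r^2\chi+12A^2e^{-M/A}\chi^2\right).$$

This is below $\chi^2/(4A^2)$ if $M$ is large and $t$ is small, which proves (23).

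The second step is to show that $\varepsilon$ is strongly correlated on the scale $r$. Let $\Lambda=\Lambda(0,Mr)$ and $F=(\sum_{x\in\Lambda}\phi_x)^2$. Comparing (23) with the second-moment bound in (15) gives $\sum_{x\in\Lambda}G(x)\ge Nr^2/(8A^2)$. Each displacement in $\Lambda$ is realized by at least $|\Lambda|/8$ pairs of sites of $\Lambda$, so

$$\langle F\rangle\ge8A^2r^2|\Lambda|.$$

Now raise $a$ by $w=\kappa$ inside a larger cube $\Lambda'=\Lambda(0,M'r)$. We use (17) to compare this system with the one in which $a$ is raised everywhere. Equations (9) and (21) give

$$\langle F\rangle_{a+w}\le2A^2r^2|\Lambda|\left(1+CM^2e^{-(M'-M)/A}\right)\le\tfrac12\langle F\rangle$$

for a suitable $M'$ depending only on $A$ and $u$.

So large a response requires large fluctuations of the corresponding $Y$. Write $\|Y\|=\langle Y^2\rangle^{1/2}$. Here $Q(w)\le C$ by (9), so $\langle e^{2Y}\rangle\le C$ by (19). Also $\langle F^2\rangle\le3\langle F\rangle^2$ by (6). From $1-|Y|\le e^Y\le1+|Y|e^Y$ and the Schwarz inequality,

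$$\langle Fe^Y\rangle\ge\langle F\rangle\left(1-\sqrt3\,\|Y\|\right),\qquad\langle e^Y\rangle\le1+C\|Y\|.$$

Since $\langle Fe^Y\rangle/\langle e^Y\rangle\le\frac12\langle F\rangle$, we must have $\|Y\|\ge c$. Translation invariance then gives $\sum_{|z|\le2M'r}\langle\varepsilon_0;\varepsilon_z\rangle\ge cr$. By (8) and (9), the sites with $|z|<n$ contribute at most $Cn$. Take $n=\lceil\eta r\rceil$ with $\eta$ a small constant. By cubic symmetry,

$$\sum_{z\in S}\langle\varepsilon_0;\varepsilon_z\rangle\ge cr,\qquad S=\{z:\ z_1\ge n,\ |z|\le2M'r\}. \tag{24}$$

The third step converts this correlation into a depletion. For any $w\ge0$ supported in $S$, let $I(w)=\sum_zw_z\langle\varepsilon_0;\varepsilon_z\rangle$. We claim that

$$2D(w)\ge I(w)-CQ(w)/r. \tag{25}$$

If $X$ depends only on the fields in $S$, reflection positivity in the plane $z_1=n$ gives

$$|\langle\varepsilon_0;X\rangle|\le\langle\varepsilon_0;\varepsilon_{2ne_1}\rangle^{1/2}\|X\|\le C\|X\|/r .$$

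Taking $X=Y$ shows that $I\le C\sqrt Q/r$. For $Q>1/64$ the right side of (25) is therefore negative if its constant is large enough, and there is nothing to prove. For $Q\le1/64$, Eq. (19) gives $\langle e^Y\rangle\le2$ and $\langle e^{|Y|/(2\sqrt Q)}\rangle\le2\sqrt e$. The second bound implies $\|e^Y-1-Y\|\le CQ$. The claim now follows from the identity

$$\langle e^Y\rangle D(w)=I(w)-\langle\varepsilon_0\,;e^Y-1-Y\rangle .$$

The shift $2u\ell$ produced by a tube is too strong for (25) to be useful. Since $D$ is increasing, however, we may replace it by any weaker one. We take $w_z=s\ell_z$ on $S$ and zero elsewhere, with $s=\theta/(kr)$ and $\theta$ a small constant. Then $s\le2u$ for large $k$. This is where $u>0$ enters.

Let $\mathcal G$ be the set of paths that spend a time at least $Nr^2$ in $\Lambda(0,(2M'+M)r)$. Equations (23) and (24) give

$$\int_{\mathcal G}I\,d\mu\ge c\,s\,r\chi^2,$$

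while (15), (8), and (9) give

$$\int Q\,d\mu\le2s^2\chi^2\sum_{z,z'\in S}G(z,z')^3\le Cs^2kr^3\chi^2,\qquad \int I^2d\mu\le Cs^2r\chi^2,\qquad \mu(\mathcal G)\le Cr\chi^2 .$$

Denote the right side of (25) by $\Delta$. Its integral over $\mathcal G$ is at least $(c\theta-C\theta^2)\chi^2/k$, and we fix $\theta$ so that the coefficient is positive. Let $y_k=c_1/(k2^k)$ with $c_1$ a small constant. By the bound on $\mu(\mathcal G)$, paths with $\Delta<y_k$ account for at most half of this lower bound. On the other paths we use $\Delta\le I$ and the Schwarz inequality. The result is

$$\mu\{2D(2u\ell)\ge y_k\}\ge\frac{(c\chi^2/k)^2}{C\chi^2/(k^2r)}\ge c\,2^k\chi^2. \tag{26}$$

This holds at one and the same temperature for every $k$ in our collection. The intervals $(y_k/2,y_k]$ are disjoint, so the sum rule (18) gives

$$2\chi^2\ge\int_0^\infty\mu\{2D(2u\ell)\ge y\}\,dy\ge c\,\chi^2\sum_k\frac1k .$$

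The constant does not depend on the collection. This proves (20), and with it (5).

In summary, the penetration depth of the dual theory (1) is exactly half the inverse tension of a flux tube. It diverges at the transition, with $4\lambda^2\ge1/t-1/4$. By (20), only $o(K)$ of the first $K$ scales are classical, so $\lambda\sqrt t\to\infty$ outside a set of temperatures of logarithmic density zero. If $\sigma$ lies between two constant multiples of $t^\nu$, as assumed in Ref. [1], then $\lambda$ has the same exponent and $\nu>1/2$. We have not proved that such a power law holds, nor derived the value $0.67$. In particular, (5) alone does not exclude $t^{-1/2}$ multiplied by a slowly diverging factor.

A further point concerns the massive vector field of Ref. [1], which represents a nonzero bare penetration depth. Our proofs of (4) and (5) do not cover it. One half of (4) does extend, if both lengths are defined in finite volume. Consider any lattice superconductor on a periodic cube of even side $L$, with all flux sectors included. The number $\Phi$ of flux quanta through a cross section is an integer, and it is the same for all parallel cross sections. Suppose that the field correlations at distance $d$ are bounded by $Ce^{-d/\lambda}$ uniformly in $L$. Then

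$$\mathrm{Prob}(\Phi\ne0)\le\langle\Phi^2\rangle=\langle\Phi(0)\Phi(L/2)\rangle\le CL^4e^{-L/(2\lambda)} .$$

Defining the tension by $\mathrm{Prob}(\Phi\neq0)=e^{-\sigma L+o(L)}$, we obtain $\lambda\ge1/(2\sigma)$. With these definitions, the exponents $1/2$ for $\lambda$ and $0.67$ for $\sigma$ are incompatible at any bare penetration depth.

In an experiment the tension is measured by the lower critical field, $k_BT\sigma=\Phi_0H_{c1}/4\pi$, where $\Phi_0$ is the flux quantum. Equation (4) then reads $\lambda H_{c1}=2\pi k_BT/\Phi_0$. As suggested in Ref. [6], this product can show whether a material has reached the regime governed by fluctuating flux loops.

---

[1] M. Kiometzis, H. Kleinert, and A. M. J. Schakel, Phys. Rev. Lett. **73**, 1975 (1994).

[2] M. E. Peskin, Ann. Phys. (N.Y.) **113**, 122 (1978); C. Dasgupta and B. I. Halperin, Phys. Rev. Lett. **47**, 1556 (1981); H. Kleinert, Lett. Nuovo Cimento **35**, 405 (1982).

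[3] M. Hasenbusch, Phys. Rev. B **100**, 224517 (2019); S. M. Chester *et al.*, J. High Energy Phys. 06 (2020) 142.

[4] I. F. Herbut and Z. Tešanović, Phys. Rev. Lett. **76**, 4588 (1996); I. F. Herbut, J. Phys. A **30**, 423 (1997). See also the Comment and Reply, cond-mat/9702159 and cond-mat/9702167.

[5] P. Olsson and S. Teitel, Phys. Rev. Lett. **80**, 1964 (1998); J. Hove and A. Sudbø, Phys. Rev. Lett. **84**, 3426 (2000).

[6] T. Neuhaus, A. Rajantie, and K. Rummukainen, Phys. Rev. B **67**, 014525 (2003), cond-mat/0205523.

[7] J. Glimm and A. Jaffe, Phys. Rev. D **10**, 536 (1974); J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); B. Simon, *ibid.* **77**, 111 (1980); A. D. Sokal, Ann. Inst. H. Poincaré A **37**, 317 (1982). For a collected account, see R. Fernández, J. Fröhlich, and A. D. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory* (Springer, Berlin, 1992).

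[8] P. Lammers, "Bijecting the BKT transition," arXiv:2301.06905.

[9] X. Li, W. Mei, and A. Xia, "Scaling relations for the three-dimensional Ising model," arXiv:2612.27027.

[10] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. L. Monroe, J. Math. Phys. **16**, 1809 (1975); F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).

[11] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977); R. S. Ellis and J. L. Monroe, Commun. Math. Phys. **41**, 33 (1975).

[12] K. Symanzik, in *Local Quantum Theory*, edited by R. Jost (Academic, New York, 1969); D. Brydges, J. Fröhlich, and T. Spencer, Commun. Math. Phys. **83**, 123 (1982); J. Fröhlich, Nucl. Phys. B **200**, 281 (1982). The technique of cutting paths and bounding the pieces by correlation inequalities is taken from the last two papers.
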